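\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HP}{\mathrm{HP}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\dd}{\mathrm{d}}

\title{Hawking--Page Universality at Finite Rotation:\\ Exact Dipoles and Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The separation between the Davies and Hawking--Page points of an AdS black hole is measured by three ratios, $C_S$, $C_T$ and $B$. We determine them exactly for Kerr--AdS in every dimension $d\geq4$, with all angular velocities independent and below the speed of light. There is always one point of each kind. The ratios obey $C_S\geq[(d-1)/(d-3)]^{(d-2)/2}-1$, $C_T\leq(d-2)/\sqrt{(d-1)(d-3)}-1$ and $B\leq1/[(d-1)(d-3)]$. Equality holds only without rotation, and the ratios move monotonically when the angular velocities are scaled up. The same inequalities hold for static multi-charge black holes and for rotating Kaluza--Klein--AdS black holes. Kerr--Newman--AdS$_4$ violates all three. For that family we prove the optimal bounds $C_S>\sqrt3$, $C_T<\sqrt{6\sqrt3-9}-1$ and $B<(\sqrt3-1)/2$, which are approached in a supersymmetric limit.
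\end{abstract}

\section{Introduction}

A spherical black hole in anti-de Sitter space cannot be arbitrarily cold, and it dominates the thermal ensemble only above a second, higher temperature \cite{HP}. In the dual gauge theory the second temperature marks deconfinement \cite{Witten}, while the first limits how far the deconfined phase can be supercooled. Both depend on the angular velocities and electric potentials that define the ensemble \cite{HR,CCK,CG}.

Certain combinations of the two depend on much less. Write D for the point of minimum temperature, which is a Davies point \cite{Davies}, HP for the Hawking--Page point, and $\F$ for the free energy. Define
\begin{equation}
C_S=\frac{S_\HP}{S_\D}-1,\qquad C_T=\frac{T_\HP}{T_\D}-1,\qquad B=\frac{\F(S_\D)}{T_\D S_\D}. \label{ratios}
\end{equation}
The first two were introduced by Belhaj et al.\ \cite{Belhaj} (see also \cite{WLM}), and the barrier $B$ by Torrente-Lujan \cite{TL}. For Schwarzschild--AdS and grand-canonical Reissner--Nordstr\"om--AdS in $d=n+2$ dimensions they equal
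\begin{equation}
C_S^0=\left(\frac{n+1}{n-1}\right)^{n/2}-1,\qquad C_T^0=\frac{n}{\sqrt{n^2-1}}-1,\qquad B^0=\frac1{n^2-1}. \label{schw}
\end{equation}

A topological reading of these numbers was given in \cite{TL}. The two points are zeros of the vector field of Hazarika, Gogoi and Phukon \cite{HGP}, with opposite winding numbers, and $C_S$, $C_T$ are the normalized components of the resulting dipole. Rotation was included there only for $d=4$ and only perturbatively. The terms of order $\Omega^2$ were found to cancel, and those of order $\Omega^4$ were computed for $C_S$ and $C_T$. An earlier solution for the four-dimensional Davies point by radicals is in \cite{Belhaj}. The stability and transition surfaces have also been studied for higher-dimensional Kerr--AdS \cite{GPP,GPP2,CN,Dolan}, for R-charged black holes \cite{CG} and for Kerr--Newman--AdS \cite{CCK,SSS}. We are not aware of any inequality for the ratios \eqref{ratios} in these families.

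Here we ask what remains of \eqref{schw} at finite rotation. The constants turn out to be extremal values. For Kerr--AdS in any $d\geq4$, with any $|\Omega_i|<1$ in units of the AdS radius,
\begin{equation}
C_S\geq C_S^0,\qquad 0<C_T\leq C_T^0,\qquad 0<B\leq B^0, \label{main1}
\end{equation}
and equality in any one of these forces all $\Omega_i=0$. The bounds follow from exact formulae, which also cover several charged families. When Maxwell charge and rotation are both present, \eqref{main1} can fail. For Kerr--Newman--AdS$_4$ with $|\Omega|,|\Phi|<1$ it is replaced by
\begin{equation}
C_S>\sqrt3,\qquad 0<C_T<\sqrt{6\sqrt3-9}-1,\qquad 0<B<\frac{\sqrt3-1}{2}. \label{main2}
\end{equation}
None of the constants in \eqref{main1} or \eqref{main2} can be improved.

The paper is arranged as follows. Section~\ref{s:zeros} fixes notation and recalls the sign rule. Section~\ref{s:convex} proves \eqref{main1} for all branches that admit a certain normal form. Sections~\ref{s:static} and \ref{s:kerr} establish that form for static multi-charge, Kerr--AdS and Kaluza--Klein--AdS black holes. Section~\ref{s:kn} proves \eqref{main2}, and Section~\ref{s:end} collects the results.

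\section{Davies and Hawking--Page zeros}\label{s:zeros}

We set Newton's constant and the AdS radius to one, take $n=d-2\geq2$, and write $\omega_n$ for the volume of the unit $n$-sphere. A branch is a family of black holes with fixed angular velocities and electric potentials, labelled by $S\in(0,\infty)$. With $\E=M-\sum\Omega_iJ_i-\sum\Phi_IQ_I$, the first law reads
\begin{equation}
T=\frac{\dd\E}{\dd S},\qquad \F=\E-TS,\qquad \dd\F=-S\,\dd T. \label{first}
\end{equation}
Davies points are the zeros of $T_S=\dd T/\dd S$, and Hawking--Page points are the zeros of $\F$. Both are zeros of the field \cite{HGP}
\begin{equation}
(\varphi^S,\varphi^\theta)=(-2\F\,T_S,\,-\cot\theta\csc\theta).
\end{equation}
A simple zero has winding number $w=\operatorname{sgn}\partial_S\varphi^S$. This derivative equals $-2\F T_{SS}$ at a Davies point and $2ST_S^2$ at a Hawking--Page point \cite{TL}.

We call a branch \emph{elementary} if it has exactly one point of each kind, with $S_\D<S_\HP$, $T_{SS}(S_\D)>0$ and $\F(S_\D)>0$. On such a branch $w_\D=-1$ and $w_\HP=+1$, there are no other zeros, and $C_S$, $C_T$, $B$ are positive. This property has to be proved for each family, since additional Davies points could appear at finite rotation.

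\section{Universal ratios as convex sums}\label{s:convex}

Choose finitely many weights $\nu_j>0$ with $\sum_j\nu_j=n$, and potentials $\mu_j$ with $|\mu_j|<1$. Put
\begin{equation}
\lambda(\mu)=\sqrt{s^2+1-\mu^2},\qquad \lambda_j=\lambda(\mu_j),\qquad s\in\mathbb R .
\end{equation}
We say that a branch is in \emph{normal form} if
\begin{equation}
2\pi T=s+\sum_j\nu_j\lambda_j,\qquad S=S_0\prod_j(s+\lambda_j)^{\nu_j},\qquad \F=-\frac{sS}{2\pi}, \label{normal}
\end{equation}
where $S_0>0$ does not depend on $s$. Then $T>0$, and $\dd\ln S/\dd s=\sum\nu_j/\lambda_j>0$, so $S$ increases from $0$ to $\infty$.

The first two relations in \eqref{normal} give $\dd(sS)=2\pi S\,\dd T$. Also $sS\to0$ as $s\to-\infty$, because $S=O(|s|^{-n})$. By \eqref{first}, the third relation therefore follows from the first two whenever $\F\to0$ as $S\to0$.

\subsection{The exact dipole}

\emph{Every branch in normal form is elementary.} Indeed,
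\begin{equation}
2\pi\frac{\dd T}{\dd s}=1+\sum_j\frac{\nu_js}{\lambda_j},\qquad 2\pi\frac{\dd^2T}{\dd s^2}=\sum_j\frac{\nu_j(1-\mu_j^2)}{\lambda_j^3}>0 .
\end{equation}
The first expression tends to $1-n<0$ as $s\to-\infty$ and equals $1$ at $s=0$. It thus has one zero, which is simple and lies at some $s=-x<0$. There $\F>0$. The only zero of $\F$ is $s=0$.

To evaluate the ratios, define
\begin{equation}
p_j=\frac{x}{\sqrt{x^2+1-\mu_j^2}}\in(0,1). \label{pdef}
\end{equation}
The Davies condition, which fixes $x$, becomes
\begin{equation}
\sum_j\nu_jp_j=1. \label{prob}
\end{equation}
We have $\lambda_j=x/p_j$ at D and $\lambda_j=x\sqrt{1-p_j^2}/p_j$ at HP. Hence
\begin{equation}
2\pi T_\D=x\Big(\sum_j\frac{\nu_j}{p_j}-1\Big),\qquad 2\pi T_\HP=x\sum_j\frac{\nu_j\sqrt{1-p_j^2}}{p_j},\qquad
\frac{S_\HP}{S_\D}=\prod_j\Big(\frac{1+p_j}{1-p_j}\Big)^{\nu_j/2}.
\end{equation}
Since $B=x/(2\pi T_\D)$, these can be arranged as
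\begin{equation}
\ln(1+C_S)=\sum_j\nu_j\operatorname{artanh}p_j,\qquad
1+\frac1B=\sum_j\frac{\nu_j}{p_j},\qquad
1-\frac{C_T}{B}=\sum_j\frac{\nu_jp_j}{1+\sqrt{1-p_j^2}}. \label{sums}
\end{equation}

\subsection{Bounds and monotonicity}

\emph{Every branch in normal form obeys \eqref{main1}. Equality in any one bound holds if and only if all $\mu_j^2$ are equal.}

Each sum in \eqref{sums} has the form $\sum\nu_j\psi(p_j)$ with $\psi$ strictly convex on $(0,1)$. For the third one, note that $\psi(p)=\tan(\frac12\arcsin p)$ is a composition of increasing, strictly convex functions. Jensen's inequality and \eqref{prob} give
\begin{equation}
\sum_j\nu_j\psi(p_j)\geq n\,\psi(1/n),
\end{equation}
with equality only if every $p_j=1/n$. By \eqref{pdef} this means that the $\mu_j^2$ coincide, and in that case \eqref{sums} reproduces \eqref{schw}. We obtain $C_S\geq C_S^0$, $B\leq B^0$ and $C_T/B\leq C_T^0/B^0$. The product of the last two is $C_T\leq C_T^0$.

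\emph{If the $\mu_j^2$ are not all equal, then along the ray $t\mu_j$, $t>0$, the ratio $C_S$ strictly increases while $C_T$ and $B$ strictly decrease.}

To see this, put $\beta=t^2/x^2$, so that $p_j^{-2}=1+\beta(t^{-2}-\mu_j^2)$. The left side of \eqref{prob} has a negative derivative in $\beta$ and a positive derivative in $t$. Hence $\dd\beta/\dd t>0$. Differentiation gives
\begin{equation}
\frac{\dd p_j}{\dd t}=\frac12\frac{\dd\beta}{\dd t}\,p_j^3\,(\mu_j^2-c)
\end{equation}
for some $c$ independent of $j$. By \eqref{prob}, $\sum\nu_j\,\dd p_j/\dd t=0$, so $c$ lies between the extreme values of $\mu_j^2$. Let $\bar p$ be the value obtained from the formula for $p_j$ by replacing $\mu_j^2$ with $c$. Then
\begin{equation}
\frac{\dd}{\dd t}\sum_j\nu_j\psi(p_j)=\sum_j\nu_j\big[\psi'(p_j)-\psi'(\bar p)\big]\frac{\dd p_j}{\dd t}>0,
\end{equation}
because both factors in each term have the sign of $\mu_j^2-c$. So $C_S$ increases, while $B$, $C_T/B$ and their product decrease.

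\subsection{Small potentials}

At $\mu_j=0$ one has $x^2=1/(n^2-1)$. Expanding \eqref{pdef} and \eqref{prob},
\begin{equation}
p_j-\frac1n=\frac{n^2-1}{2n^3}\Big(\mu_j^2-\frac1n\sum_k\nu_k\mu_k^2\Big)+O(\mu^4).
\end{equation}
The term linear in $p_j-1/n$ drops out of each sum in \eqref{sums}, by \eqref{prob}. This is why no correction of order $\mu^2$ occurs in any dimension. The quadratic term is $\psi''(1/n)(n^2-1)^2V/(8n^6)$, where
\begin{equation}
V=\sum_j\nu_j\mu_j^4-\frac1n\Big(\sum_j\nu_j\mu_j^2\Big)^2\geq0 .
\end{equation}
Inserting the three functions $\psi$, we find, up to $O(\mu^6)$,
\begin{equation}
\ln\frac{1+C_S}{1+C_S^0}=\frac{V}{4n^3},\qquad \ln\frac{1+C_T}{1+C_T^0}=-\frac{V}{8n^3},\qquad B-B^0=-\frac{V}{4n^3}. \label{small}
\end{equation}

\section{Non-rotating AdS black holes with several charges}\label{s:static}

One algebraic fact will be needed twice. For $\rho>0$ set
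\begin{equation}
s=\tfrac12(\rho-\rho^{-1}),\qquad\text{so that}\qquad \rho^{\pm1}=\lambda(0)\pm s . \label{sdef}
\end{equation}
If $H\geq1$ and $\mu^2=(1-1/H)(1+\rho^2/H)$, then $z=\rho/H$ satisfies $z^2-2sz=1-\mu^2$. For $|\mu|<1$ this quadratic has one positive root. Thus
\begin{equation}
\mu^2=\Big(1-\frac1H\Big)\Big(1+\frac{\rho^2}{H}\Big)\quad\Longleftrightarrow\quad\frac\rho H=s+\lambda(\mu), \label{charge}
\end{equation}
and each pair $(\rho,\mu)$ with $|\mu|<1$ determines one $H\geq1$.

Now consider the static solutions with
\begin{equation}
f=1-\frac{m}{r^{n-1}}+r^2\mathcal H,\qquad \mathcal H=\prod_IH_I^{N_I},\qquad H_I=1+\frac{m\sinh^2\delta_I}{r^{n-1}},\qquad \sum_IN_I=\frac{2n}{n-1}.
\end{equation}
With two charges and arbitrary $N_I>0$ they exist in every dimension \cite{Lu}. With $N_I=1$ they are the three- and four-charge black holes of gauged supergravity in $d=5$ and $d=4$ \cite{BCS,DL}. They obey the first law, with
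\begin{equation}
T=\frac{f'}{4\pi\sqrt{\mathcal H}},\qquad S=\frac{\omega_n}4r^n\sqrt{\mathcal H},\qquad \mu_I\equiv\frac{\Phi_I}{\sqrt{N_I}}=\coth\delta_I\Big(1-\frac1{H_I}\Big)
\end{equation}
evaluated at the horizon.

Put $\rho=r\sqrt{\mathcal H}$ and $\nu_I=(n-1)N_I/2$, so that $\sum\nu_I=n$. The horizon equation is $m/r^{n-1}=1+\rho^2$. It gives $\coth^2\delta_I=(H_I+\rho^2)/(H_I-1)$, so \eqref{charge} applies to each charge. Differentiating $f$ and using the horizon equation,
\begin{equation}
2\pi T=\frac{rf'}{2\rho}=-(n-1)s+\sum_I\nu_I\frac{\rho}{H_I},\qquad S=\frac{\omega_n}4\prod_I\Big(\frac\rho{H_I}\Big)^{\nu_I}.
\end{equation}
By \eqref{charge} these are the first two relations in \eqref{normal}. As $s\to-\infty$ the $\delta_I$ stay finite and $m\to0$, so the mass, the charges and $\F$ vanish.

Every branch with all $|\mu_I|<1$ is therefore in normal form and obeys \eqref{main1}. Equality holds exactly when the $|\mu_I|$ agree, which is the Reissner--Nordstr\"om--AdS case of \cite{Belhaj,TL}.

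\section{Kerr--AdS at fixed angular velocities}\label{s:kerr}

\subsection{Arbitrary dimension and arbitrary spins}

Write $d=2N+1+\epsilon$ with $\epsilon\in\{0,1\}$. The solution has $N$ rotation parameters $|a_i|<1$ and horizon radius $\rho$. Its thermodynamics, in the frame that does not rotate at infinity, is \cite{GPP}
\begin{align}
\Omega_i&=\frac{a_i(1+\rho^2)}{\rho^2+a_i^2},&
S&=\frac{\omega_n}4\rho^{\epsilon-1}\prod_i\frac{\rho^2+a_i^2}{1-a_i^2},\label{kerr1}\\
2\pi T&=\sum_i\frac{\rho(1+\rho^2)}{\rho^2+a_i^2}+\frac{(\epsilon-2)(1+\rho^2)}{2\rho}+\rho,&
\F&=\frac{1-\rho^2}{4\pi\rho}\,S. \label{kerr2}
\end{align}
For each $\rho>0$ and $|\Omega_i|<1$ there is exactly one admissible $a_i$. Indeed, $\Omega_i(\rho^2+a^2)-a(1+\rho^2)$ has degree at most two in $a$ and takes opposite signs at $a=\pm1$.

Define $s$ by \eqref{sdef} and let $z_i=\rho(1-a_i^2)/(\rho^2+a_i^2)>0$. Direct substitution gives
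\begin{equation}
z_i^2+2sz_i=\frac{(1-a_i^2)(\rho^4-a_i^2)}{(\rho^2+a_i^2)^2}=1-\Omega_i^2 .
\end{equation}
Therefore
\begin{equation}
z_i=\lambda(\Omega_i)-s=\frac{1-\Omega_i^2}{s+\lambda(\Omega_i)}. \label{spin}
\end{equation}
The $i$-th term of the sum in \eqref{kerr2} is $\rho+z_i=\lambda(0)+\lambda(\Omega_i)$, and the $i$-th factor in the entropy is $\rho/z_i$. Using $N-1+\epsilon=n-N$, we arrive at
\begin{equation}
2\pi T=s+(n-N)\lambda(0)+\sum_i\lambda(\Omega_i),\qquad
S=\frac{\omega_n}4\big(s+\lambda(0)\big)^{n-N}\prod_i\frac{s+\lambda(\Omega_i)}{1-\Omega_i^2}, \label{kerrnormal}
\end{equation}
and $\F=-sS/2\pi$. This is the normal form. Each $\Omega_i$ has weight one, and there is a further potential $\mu=0$ of weight $n-N\geq1$.

Section~\ref{s:convex} now applies. Every Kerr--AdS branch with $|\Omega_i|<1$ is elementary, its ratios are given by \eqref{sums}, and they obey \eqref{main1}. Since one of the potentials is zero, equality requires that all $\Omega_i$ vanish.

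Every value allowed by \eqref{main1} occurs for each ratio. Let $\Omega_1\to1$ with the other angular velocities zero. Then \eqref{prob} reads $p_1+(n-1)x/\sqrt{1+x^2}=1$. If $x$ stayed away from zero along some sequence, \eqref{pdef} would give $p_1\to1$, contradicting this equation. So $x\to0$, and the equation then gives $p_1\to1$. From \eqref{sums}, $C_S\to\infty$ and $0<C_T<B\to0$. Continuity supplies the intermediate values.

\subsection{Four dimensions}

For $d=4$ the two numbers in \eqref{prob} are $p$ and $1-p$, with $\frac12\leq p<1$. Equations \eqref{pdef} and \eqref{sums} give
\begin{equation}
\Omega^2=\frac{2p-1}{p^3(2-p)},\qquad (1+C_S)^2=1+\frac2{p(1-p)},\qquad 1+\frac1B=\frac1{p(1-p)}.
\end{equation}
Eliminating $p$ from these and from the third sum in \eqref{sums} leaves two relations that hold at every angular velocity:
\begin{equation}
B=\frac{2}{(1+C_S)^2-3},\qquad 1+C_T=\frac B2\sqrt{C_S^3\,(C_S+4)} .
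\end{equation}
For slow rotation $V=\Omega^4/2$, and \eqref{small} shifts $C_S$, $C_T$ and $B$ by $3\Omega^4/64$, $-\sqrt3\,\Omega^4/192$ and $-\Omega^4/64$. The first two agree with \cite{TL}.

\subsection{Adding Kaluza--Klein charge}

Wu \cite{Wu} gave a charged extension of Kerr--AdS in Kaluza--Klein theory with a scalar potential. It is written for all $d$, and the field equations were checked there for $d\leq7$. We use only its thermodynamic functions, which obey the first law. Let $r$ be the horizon radius, $\delta$ the charge parameter and $|b_i|<1$ the rotation parameters. With $H=\cosh^2\delta/(1-r^2\sinh^2\delta)\geq1$, Eqs.~(9), (11) and (13) of \cite{Wu} read
\begin{align}
2\pi T&=\frac1{\sqrt H}\Big[\sum_i\frac{r(1+r^2)}{r^2+b_i^2}+\frac{(\epsilon-2)(1+r^2)}{2r}\Big]+r\sqrt H,&
S&=\frac{\omega_n}4r^{\epsilon-1}\sqrt H\prod_i\frac{r^2+b_i^2}{1-b_i^2},\\
\Omega_i&=\frac{b_i(1+r^2)\sqrt{1+b_i^2\sinh^2\delta}}{(r^2+b_i^2)\cosh\delta},&
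\Phi&=(1+r^2)\tanh\delta .
\end{align}
Change variables to $H$, $\rho=r\sqrt H$ and $a_i=b_i\cosh\delta/\sqrt{1+b_i^2\sinh^2\delta}$. Up to the sign of $\delta$, this is a bijection onto $H\geq1$, $\rho>0$, $|a_i|<1$. In these variables $\Omega_i$ takes the form \eqref{kerr1}, and
\begin{equation}
\frac{\rho^2+a_i^2}{1-a_i^2}=H\,\frac{r^2+b_i^2}{1-b_i^2},\qquad \Phi^2=\Big(1-\frac1H\Big)\Big(1+\frac{\rho^2}H\Big).
\end{equation}
With $z_i$ as before, the temperature and entropy become
\begin{equation}
2\pi T=\sum_iz_i+\frac{n-1}2\,\frac\rho H+\frac{\epsilon-2}{2\rho}+\rho,\qquad
S=\frac{\omega_n}4\,\rho^{\epsilon/2}\Big(\frac\rho H\Big)^{(n-1)/2}\prod_i\frac1{z_i}.
\end{equation}
For $|\Omega_i|,|\Phi|<1$ we insert \eqref{charge} and \eqref{spin} and obtain the first two relations in \eqref{normal}. Each $\Omega_i$ has weight $1$, $\Phi$ has weight $(n-1)/2$, and $\mu=0$ has weight $\epsilon/2$. As $s\to-\infty$, $\delta$ stays finite, $b_i\to0$ and the mass parameter vanishes like $r^{n-1}$. Hence $\F\to0$, and the third relation follows.

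These black holes therefore obey \eqref{main1} as well. In odd dimensions the zero potential is absent, so the rotating branches with $|\Omega_1|=\dots=|\Omega_N|=|\Phi|$ have exactly the Schwarzschild ratios.

In all three families of Sections~\ref{s:static} and \ref{s:kerr}, the horizon equation sets the mass parameter equal to a function whose logarithm is convex in the logarithm of the radius. Positive temperature means that this function is increasing at the root. The root we have used is thus always the outer horizon.

\section{Kerr--Newman--AdS at fixed angular velocity and potential}\label{s:kn}

In this section $d=4$. We use the reduced entropy $S/\pi$, again called $S$, and the conjugate temperature; the ratios are unchanged. The mass formula is \cite{CCK}
\begin{equation}
M^2=\frac{(S+S^2+Q^2)^2}{4S}+\frac{1+S}{S}J^2 .
\end{equation}
Fix $|\Omega|,|\Phi|<1$ and put $y=(1-\Omega^2)S$. Extremizing $M-\Omega J-\Phi Q$ over $J$ gives $\frac k2(S+S^2+Q^2)-\Phi Q$, where $k^2=(1+y)/(S+S^2)$. Extremizing over $Q$ then gives $\E=(1+y-\Phi^2)/2k$. Both extrema are unique. The result can be written as
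\begin{equation}
(2\sigma_1\E)^2=y\,W(y),\qquad W(y)=\frac{(y+\sigma_1)(y+\sigma_2)(y+\sigma_3)}{1+y}, \label{W}
\end{equation}
where $\sigma_1=1-\Omega^2$ and $\sigma_2=\sigma_3=1-\Phi^2$. The argument below uses only $0<\sigma_i\leq1$.

\subsection{The two zeros}

\emph{Every such branch is elementary.} By \eqref{W}, $W$ is a monic quadratic minus $K/(1+y)$, with $K=\prod(1-\sigma_i)\in[0,1)$. Hence $W''>0$ and $W'''\geq0$ for $y\geq0$.

The free energy has the sign of $W-yW'$. This function decreases strictly from $W(0)>0$ to $-\infty$, so it has a single zero $y_\HP$. The derivative $T_S$ is a positive multiple of
\begin{equation}
\Delta=2y^2WW''-(W-yW')^2,\qquad\text{and}\qquad \Delta'=2yW(3W''+yW''')>0 . \label{Delta}
\end{equation}
Since $\Delta(0)<0<\Delta(y_\HP)$, there is a single, simple zero $y_\D$, and $y_\D<y_\HP$.

\subsection{The temperature ratio and the barrier}

Let $u_i=y/(y+\sigma_i)$ and $u_0=y/(y+1)\leq u_i$, and let a dot denote $y\,\dd/\dd y$. Define
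\begin{equation}
P=\dot W/W=u_1+u_2+u_3-u_0>0 .
\end{equation}
Then $TS=\frac12(1+P)\E$ and $\F=\frac12(1-P)\E$, so that
\begin{equation}
\frac{\dot T}T=\frac{\dot P}{1+P}-\frac{1-P}2 . \label{Tdot}
\end{equation}
The Hawking--Page point has $P=1$. The Davies point has $\dot P=\frac12(1-P^2)$, and $B=(1-P_\D)/(1+P_\D)$.

Both bounds come from one differential inequality. Since $\dot u=u(1-u)$,
\begin{equation}
P-\dot P=(u_1^2-u_0^2)+u_2^2+u_3^2\geq(u_1-u_0)^2+u_2^2+u_3^2\geq\tfrac13P^2 .
\end{equation}
Equality in both steps would need $u_1=u_0$ and $u_1-u_0=u_2$, which is impossible. Thus
\begin{equation}
\dot P<P-\tfrac13P^2 . \label{diffineq}
\end{equation}
At the Davies point this says $P_\D^2+6P_\D-3>0$, that is, $P_\D>P_*\equiv2\sqrt3-3$. Therefore
\begin{equation}
B<\frac{1-P_*}{1+P_*}=\frac{\sqrt3-1}2 .
\end{equation}

Between D and HP we have $\dot T>0$ and $P<1$, so $\dot P>0$ by \eqref{Tdot}. We can then use $P$ as the integration variable:
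\begin{equation}
\ln(1+C_T)=\int_{P_\D}^1\Big[\frac1{1+P}-\frac{1-P}{2\dot P}\Big]\dd P
<\int_{P_*}^1\Big[\frac1{1+P}-\frac{3(1-P)}{2P(3-P)}\Big]\dd P . \label{int}
\end{equation}
We used \eqref{diffineq} and the positivity of the last integrand on $(P_*,1)$. That integrand has the primitive $\ln\big[(1+P)/(\sqrt P\,(3-P))\big]$, which vanishes at $P=1$. Since $(3-P_*)/(1+P_*)=\sqrt3$, we get $1+C_T<\sqrt{3P_*}=\sqrt{6\sqrt3-9}$.

\subsection{The entropy ratio}

Because $\Delta$ is increasing, $C_S>\sqrt3$ is equivalent to $\Delta>0$ at $y=y_\HP/(1+\sqrt3)$. We prove the latter by expressing $W$ through data at the Hawking--Page point.

At that point let $q=u_0$ and $c_i=u_i-u_0\geq0$. The condition $P=1$ reads
\begin{equation}
\ell\equiv c_1+c_2+c_3=1-2q\in[0,1).
\end{equation}
Let $e_2=c_1c_2+c_1c_3+c_2c_3$ and $e_3=c_1c_2c_3$. For $y=y_\HP(1-v)$ we have $W(y)/W(y_\HP)=\prod_i(1-qv-c_iv)/(1-qv)$. Multiplying out,
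\begin{equation}
\frac{W(y)}{W(y_\HP)}=1-v+g(v),\qquad g=Av^2-\frac{e_3v^3}{1-qv},\qquad A=e_2+\frac{1-\ell^2}4 .
\end{equation}
Maclaurin's inequalities give $e_2\leq\ell^2/3$ and $e_3\leq\ell e_2/9$. Hence
\begin{equation}
0<A\leq\frac13,\qquad \frac{e_3}{A}\leq\frac\ell9\cdot\frac{4\ell^2}{3+\ell^2}\leq\frac{\ell^2}9 . \label{Abound}
\end{equation}
With $\zeta=1-v$, and primes now denoting $v$-derivatives, \eqref{Delta} becomes
\begin{equation}
\Delta/W(y_\HP)^2=2\zeta^2(\zeta+g)g''-(g+\zeta g')^2 . \label{Deltav}
\end{equation}

Now fix $\zeta=1/(1+\sqrt3)$, so that $v=\sqrt3\,\zeta=(3-\sqrt3)/2$. Put $\xi=e_3v/A\leq v\ell^2/9$, and define $\xi_0,\xi_1,\xi_2$ by
\begin{equation}
g=Av^2(1-\xi_0),\qquad g'=Av(2-3\xi_1),\qquad g''=2A(1-3\xi_2).
\end{equation}
Each $\xi_a/\xi$ is a power series in $qv$. The coefficients of $(qv)^k$ are $1$, $(k+3)/3$ and $(k+2)(k+3)/6$, respectively, and all of them lie between $1$ and $2^k$. Let $\chi=1-2qv=1-v(1-\ell)$, which exceeds $\ell$. Then
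\begin{equation}
\xi\leq\xi_a\leq\xi/\chi\leq v/9<0.08 . \label{xibound}
\end{equation}
Set $\gamma=2+\sqrt3$. Using $A\leq\frac13$, we have
\begin{equation}
\zeta+g\geq3A\zeta^2(\gamma-\xi_0),\qquad g+\zeta g'=\sqrt3A\zeta^2(\gamma-\sqrt3\,\xi_0-3\xi_1).
\end{equation}
So \eqref{Deltav} is at least $3A^2\zeta^4\,\Gamma$, where
\begin{equation}
\Gamma=4(\gamma-\xi_0)(1-3\xi_2)-(\gamma-\sqrt3\,\xi_0-3\xi_1)^2 .
\end{equation}
In the range \eqref{xibound} the last bracket exceeds $3$. Therefore $\Gamma$ increases with $\xi_0$ and $\xi_1$, and decreases with $\xi_2$. Setting $\xi_0=\xi_1=\xi$ and $\xi_2=\xi/\chi$ gives
\begin{equation}
\Gamma\geq\big[1-(10+2\sqrt3)\xi-6\sqrt3\,\xi^2\big]-12\xi(\gamma-\xi)\frac{1-\chi}\chi .
\end{equation}
The square bracket is concave in $\xi$, equals $1$ at $\xi=0$ and vanishes at $\xi=v/9$. For $\xi\leq v\ell^2/9$ it is thus at least $1-\ell^2$. The subtracted term is at most $\frac43\gamma v^2\ell^2(1-\ell)/\chi\leq2\ell(1-\ell)$, since $\gamma v^2=\frac32$. Altogether
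\begin{equation}
\Gamma\geq1-\ell^2-2\ell(1-\ell)=(1-\ell)^2>0 .
\end{equation}
This proves $C_S>\sqrt3$ and completes the proof of \eqref{main2}.

\subsection{Sharpness and the supersymmetric limit}

Take $\Omega=\Phi$ and let $\sigma=1-\Omega^2\to0$. Then $y=\sigma S$, and \eqref{W} gives
\begin{equation}
\frac{2\E}{\sigma}=\sqrt{\frac{S(1+S)^3}{1+\sigma S}}\ \longrightarrow\ \sqrt S\,(1+S)^{3/2}.
\end{equation}
The convergence, with all derivatives, is uniform on compact subsets of $S>0$. The limiting curve has $P=3S/(1+S)$, which turns \eqref{diffineq} into an equality. Its zeros are simple and lie at $S_\HP=\frac12$ and $S_\D=(\sqrt3-1)/4$, where $P=P_*$. Hence the three ratios tend to the three constants in \eqref{main2}. The opposite ends of the ranges are approached at $\Phi=0$, $\Omega\to1$, by Section~\ref{s:kerr}. Each ratio therefore takes every value allowed by \eqref{main2}.

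In this limit $Q=\sqrt{S(1+S)}$, $J=SQ$ and $M=J+Q=\sqrt S(1+S)^{3/2}$. The extremal curve is thus the mass--entropy relation of the supersymmetric Kerr--Newman--AdS black hole. Hawking--Page transitions of supersymmetric black holes have been studied before, notably in five dimensions \cite{Silva,ELLZ}. What we add is that, in four dimensions, this limit bounds the whole non-supersymmetric family.

The violation of \eqref{main1} already starts at small potentials. Put $(\mu_1,\mu_2,\mu_3)=(\Omega,\Phi,\Phi)$. Then
\begin{equation}
\ln W=2\ln\Big(1+y-\tfrac12\sum_i\mu_i^2\Big)-\frac{V}{2(1+y)^2}+O(\mu^6),\qquad V=\tfrac12\Omega^2(\Omega^2-4\Phi^2).
\end{equation}
The first term alone gives the Schwarzschild ratios. The leading shifts are therefore linear in $V$, and their coefficients are fixed by the case $\Phi=0$. So \eqref{small} holds with $n=2$ and this $V$, which is negative for $0<|\Omega|<2|\Phi|$.

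\section{Discussion, conclusions and outlook}\label{s:end}

We have shown that the Davies/Hawking--Page dipole persists, with charges $-1$ and $+1$ and no additional zeros, for Kerr--AdS in every dimension and for all $|\Omega_i|<1$. Its components and the barrier follow exactly from the single equation \eqref{prob} and the sums \eqref{sums}. The same holds for static multi-charge and rotating Kaluza--Klein--AdS black holes.

In these families the ratios take their universal values exactly when all $\mu_j^2$ are equal. Any spread moves each ratio in a fixed direction, and the leading shift is proportional to the variance $V$. In particular, rotation alone can only reduce the available supercooling:
\begin{equation}
\frac{T_\D}{T_\HP}\geq\frac{\sqrt{(d-1)(d-3)}}{d-2}.
\end{equation}
At large $d$ this limits the relative supercooling to order $1/d^2$. The same scaling was found for confining black-brane models in \cite{AKL}.

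For Kerr--Newman--AdS$_4$ the extremal role passes from the Schwarzschild solution to the supersymmetric one. The limiting values of $(C_S,C_T,B)$ move from about $(2,\,0.155,\,0.333)$ to about $(1.732,\,0.180,\,0.366)$.

These results concern the stated families of solutions, with potentials below their critical values. They do not exclude competing saddles, such as hairy black holes. We have also not treated the charged rotating black holes of five-dimensional minimal gauged supergravity. It would be interesting to know whether their ratios are likewise bounded by a supersymmetric limit.

\end{document}
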